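\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

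\title[The second polarization constant of complex $L_p$-spaces]{The second polarization constant of complex $L_p$-spaces and its extremal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the best constant in the polarization inequality for $2$-homogeneous polynomials on infinite-dimensional complex $L_p$-spaces with $2<p<\infty$. It equals
\[
(3-4/p)^{3/2-2/p}\,(4-4/p)^{2/p-1},
\]
which is $2/\sqrt3$ for $p=4$. This settles the remaining quadratic case of the problem, going back to Harris, of finding the polarization constants of $L_p$. The main tool is a weighted inequality for an explicit polynomial on $L_p(\T)$. We also characterize the pairs of vectors at which the constant is attained. In particular, no polynomial on $\ell_p$ is extremal, and almost extremal pairs in $\ell_p$ have uniformly small coordinates. As applications, we obtain sharp inequalities of Bernstein and Schwarz type on $L_p$, and an optimal lower bound for the second polarization constant of a Banach space in terms of the type of its dual.
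\end{abstract}

\subjclass[2020]{Primary 46G25; Secondary 41A17, 46B20, 46E30}
\keywords{Polarization constant; homogeneous polynomial; symmetric bilinear form; Bernstein inequality; $L_p$-space}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to determine how large the norm of a symmetric bilinear form on a complex $L_p$-space can be in comparison with the norm of its restriction to the diagonal. Given a Banach space $X$, the polarization constant $\cc(k,X)$ is the least $C$ such that $\|\check P\|\leq C\|P\|$ for every $k$-homogeneous polynomial $P$ on $X$, where $\check P$ is the associated symmetric $k$-linear form. These constants originate in Problem 73 of the Scottish Book, due to Mazur and Orlicz. Their study on $L_p$-spaces was initiated by Harris \cite{H1,H2} and has been pursued by several authors (see, for instance, \cite{CS1,CS2,DGR,PS,S}).

Let us recall the situation in degree two. Harris \cite{H1} proved that $\cc(2,L_p)\leq 2^{|1-2/p|}$, a bound which also follows, over either field, from Clarkson's inequalities. For $1\leq p\leq2$ it is attained by the polynomial $x_1x_2$ (see \cite{S}). For $p>2$ and real scalars it is attained by $x_1^2-x_2^2$. For $p>2$ and complex scalars, the value has remained unknown. Dimant, Galicer and Rodr\'iguez \cite[Section 3]{DGR} obtained a lower bound by interpolating an example of Kaijser and Varopoulos \cite{V}. As far as we know, the best available estimates were
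\begin{equation}\label{eq:known}
\left(\tfrac65\right)^{1-2/p}\leq \cc(2,L_p)\leq 2^{1-2/p}\qquad(2<p<\infty).
\end{equation}
At the endpoint $p=\infty$, Harris \cite{H1} gave the better upper bound $3\sqrt3/4$, and Gupta and Ray \cite{GR} gave the lower bound $\pi^2/8$.

Our main result, Theorem \ref{thm:main}, closes the gap in \eqref{eq:known}. For $2<p<\infty$, every infinite-dimensional complex space $L_p(\mu)$ satisfies
\begin{equation}\label{eq:kappa}
\cc(2,L_p(\mu))=\kappa_p:=\frac{(3-4/p)^{3/2-2/p}}{(4-4/p)^{1-2/p}}.
\end{equation}
For instance, \eqref{eq:known} places $\cc(2,L_4)$ between $1.095$ and $1.415$, while its value is $2/\sqrt3=1.1547\ldots$

The upper estimate comes from evaluating a polynomial along a suitable analytic disc in $L_p$. The discs are built from the extremal functions for the first two Taylor coefficients in the Hardy space $H^p$, which appear in the work of B\'en\'eteau and Korenblum \cite{BK}. The technical core of the paper is the matching lower estimate. If a polynomial is extremal, then it attains its norm along the whole boundary of the disc, and differentiating at these points determines a candidate on $L_p(\T)$. One then has to compute the norm of this candidate. It cannot be done by dominating the polynomial with a Hilbertian norm, since the same domination would then hold for its bilinear form. We prove instead that such a domination holds on a real hyperplane, and that the symmetries of the polynomial move every function into that hyperplane.

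The same method identifies all the extremal pairs $(x,y)$ of unit vectors. They are those for which $|x|=|y|$ and $y/x$ is uniformly distributed on the circle with respect to $|x|^p\,d\mu$. This leads to negative results in sequence spaces, where the constant is approached but never attained.

We fix the notation in Section \ref{sec:prelim} and prove the weighted inequality in Section \ref{sec:weighted}. Section \ref{sec:constant} contains the proof of \eqref{eq:kappa} and its applications. Extremal pairs and the negative results are treated in Section \ref{sec:extremal}. We close in Section \ref{sec:remarks} with comments on the scope of the theorem.

\section{Notation and preliminaries}\label{sec:prelim}

From now on all Banach spaces are complex. The closed unit ball and the unit sphere of $X$ are denoted by $B_X$ and $S_X$. We write $\D$ for the open unit disc, $\T$ for its boundary and $m$ for the normalized Lebesgue measure on $\T$. The Fourier coefficients of $f\in L_1(\T)$ are $\widehat f(n)=\int_\T f(w)\overline w^{\,n}\,dm(w)$. The inner product of $L_2(\T)$ is linear in the first variable.

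\subsection{Polynomials and polarization constants}
A continuous $2$-homogeneous polynomial on $X$ is a function $P(x)=\check P(x,x)$, where $\check P$ is a continuous symmetric bilinear form. We denote the space of these polynomials by $\Pol(^2X)$ and put
\[
\|P\|=\sup_{x\in B_X}|P(x)|,\qquad \|\check P\|=\sup_{x,y\in B_X}|\check P(x,y)|.
\]

\begin{definition}
The second polarization constant of $X$ is
\[
\cc(2,X)=\sup\{\|\check P\|: P\in B_{\Pol(^2X)}\}.
\]
\end{definition}

The next two properties are well known (see \cite{CS2,S}). They follow by composing a polynomial with the quotient map or with an isomorphism, respectively.

\begin{fact}\label{fact:basic}
Let $X$ and $Y$ be Banach spaces.
\begin{enumerate}[\rm (a)]
\item If $Y$ is a quotient of $X$, in particular if $Y$ is a $1$-complemented subspace of $X$, then $\cc(2,Y)\leq\cc(2,X)$.
\item We have $\cc(2,Y)\leq d(X,Y)^2\,\cc(2,X)$, where $d$ is the Banach--Mazur distance.
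\end{enumerate}
\end{fact}

\subsection{Constants and functions attached to $p$}
We fix $2<p<\infty$ and set
\[
\alpha=1-\frac2p\in(0,1),\qquad r=\frac1{\sqrt{1+2\alpha}},\qquad \beta=\frac{1+\alpha}{1+2\alpha}.
\]
The following relations are immediate and will be used often:
\begin{equation}\label{eq:relations}
\beta=1-\alpha r^2=\frac{1+r^2}{2}=(1+\alpha)r^2,\qquad p(1-\alpha)=2,\qquad \kappa_p=\frac1{r(2\beta)^\alpha}.
\end{equation}
Observe that $1-\alpha<\beta<1$. Also $r<\beta$, because $(1+\alpha)^2>1+2\alpha$.

Using principal branches, we define the Taylor coefficients $\varphi_n$ and $b_n$ by
\[
\varphi(z):=(z-r)(1-rz)^{-\alpha}=\sum_{n\geq0}\varphi_nz^n,\qquad (1-rz)^{1+\alpha}=\sum_{n\geq0}b_nz^n.
\]
Both series have radius of convergence $1/r>1$. We also consider the weight
\[
\omega(w):=|1-rw|^{2\alpha}\qquad(w\in\T).
\]
Since $1-r\overline w=\overline w(w-r)$ on $\T$, we have there
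\begin{equation}\label{eq:phi}
|\varphi|^p=|1-rw|^2,\qquad |\varphi|^{p-2}=\omega,\qquad \omega\,\overline\varphi=\overline w\,(1-rw)^{1+\alpha}.
\end{equation}
In particular, $\|\varphi\|_p^p=1+r^2=2\beta$.

Finally, we define a real sequence $(c_n)_{n\in\Z}$ by the symmetry $c_{1-n}=c_n$ and the formulas
\begin{equation}\label{eq:cn}
c_0=c_1=-\frac1r,\qquad c_n=\frac1r\cdot\frac{1+\alpha}{2\alpha n+1-\alpha}\prod_{j=1}^{n-2}\frac{j-\alpha}{j+\alpha}\quad(n\geq2).
\end{equation}
Thus $0<c_n<1/r$ for every $n\notin\{0,1\}$. The next lemma collects the properties of these coefficients that we need.

\begin{lemma}\label{lem:coefficients}
The following assertions hold.
\begin{enumerate}[\rm (a)]
\item $\varphi_0=-r$, $\varphi_1=\beta$ and $\varphi_n>0$ for every $n\geq2$.
\item $b_n=c_n\varphi_n$ for every $n\geq0$.
\item $\widehat\omega(k)=\widehat\omega(-k)<0$ for every $k\geq1$.
\end{enumerate}
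\end{lemma}

\begin{proof}
Put $a_0=1$ and $a_n=\alpha(\alpha+1)\cdots(\alpha+n-1)/n!$ for $n\geq1$. Then $\varphi_0=-r$ and $\varphi_n=r^{n-1}(a_{n-1}-r^2a_n)$ for $n\geq1$. Hence $\varphi_1=1-\alpha r^2=\beta$. For $n\geq2$, using $r^{-2}=1+2\alpha$, we get
\[
\varphi_n=\frac{r^{n+1}\alpha(2\alpha n+1-\alpha)}{n!}\prod_{j=1}^{n-2}(j+\alpha),
\qquad
b_n=\frac{r^n\alpha(1+\alpha)}{n!}\prod_{j=1}^{n-2}(j-\alpha).
\]
This gives (a), and it gives (b) for $n\geq2$. Moreover, $b_0=1=c_0\varphi_0$ and, by \eqref{eq:relations}, $b_1=-(1+\alpha)r=-\beta/r=c_1\varphi_1$.

For (c), write $(1-rz)^\alpha=1-\sum_{n\geq1}d_nz^n$. We have $d_1=\alpha r$ and $d_{n+1}/d_n=r(n-\alpha)/(n+1)$, so $(d_n)$ is positive and decreasing. Also $\sum_n d_n=1-(1-r)^\alpha<1$. Therefore, for $k\geq1$,
\[
\widehat\omega(k)=\widehat\omega(-k)=-d_k+\sum_{n\geq1}d_nd_{n+k}\leq-d_k\Big(1-\sum_{n\geq1}d_n\Big)<0.\qedhere
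\]
\end{proof}

\section{A weighted inequality on the circle}\label{sec:weighted}

This section is devoted to the bilinear form
\[
B(f,g):=\sum_{n\in\Z}c_n\widehat f(n)\widehat g(1-n)\qquad(f,g\in L_2(\T)).
\]
It is continuous and symmetric because $(c_n)$ is bounded and $c_{1-n}=c_n$. We shall compute the norm of the polynomial $f\mapsto B(f,f)$ on $L_p(\T)$. We first compare two Hermitian forms with the weighted norm given by $\omega$, and then we combine the two comparisons.

\subsection{Two Hermitian estimates}
We consider three bounded maps on $L_2(\T)$. The first is the multiplication $Mf=\omega f$. The second is the Fourier multiplier $C$ given by $\widehat{Cf}(n)=c_n\widehat f(n)$. Both are self-adjoint. The third is the conjugate-linear involution
\[
(Jf)(w)=w\,\overline{f(w)},\qquad\text{that is,}\qquad \widehat{Jf}(n)=\overline{\widehat f(1-n)}.
\]
Note that $J$ commutes with $M$ and with $C$, and that
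\begin{equation}\label{eq:BCJ}
B(f,g)=\langle Cf,Jg\rangle.
\end{equation}
By \eqref{eq:phi} and Lemma \ref{lem:coefficients}(b),
\[
M\varphi=\sum_{n\geq0}b_nw^{1-n}=\sum_{n\geq0}c_{1-n}\varphi_nw^{1-n}=CJ\varphi.
\]
Applying $J$, we also get $MJ\varphi=C\varphi$. Consequently, the functions $u_0=\varphi+J\varphi$ and $v_0=\varphi-J\varphi$ satisfy
\begin{equation}\label{eq:kernel}
(M-C)u_0=0\qquad\text{and}\qquad(M+C)v_0=0.
\end{equation}

The first estimate holds on the whole space. Its proof is the classical Schur test, with the Fourier coefficients of $u_0$ as test sequence.

\begin{lemma}\label{lem:first}
For every $u\in L_2(\T)$, we have $\langle Cu,u\rangle\leq\int_\T|u|^2\omega\,dm$.
\end{lemma}

\begin{proof}
The matrix of $M-C$ in the trigonometric basis is $A_{jk}=\widehat\omega(j-k)-c_j\delta_{jk}$. It is real and symmetric, and $A_{jk}<0$ for $j\neq k$ by Lemma \ref{lem:coefficients}(c). Put $s_j=\widehat{u_0}(j)$. Then $s_0=s_1=\beta-r>0$ and $s_n=s_{1-n}=\varphi_n>0$ for $n\geq2$. By \eqref{eq:kernel}, $\sum_kA_{jk}s_k=0$ for every $j$, and this series converges absolutely.

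By density, we may assume that $u$ is a trigonometric polynomial. Write $t_j=|\widehat u(j)|$. Since $2t_jt_k\leq t_j^2s_k/s_j+t_k^2s_j/s_k$, we obtain
\begin{align*}
\langle(M-C)u,u\rangle&\geq\sum_jA_{jj}t_j^2+\sum_{j\neq k}A_{jk}t_jt_k\\
&\geq\sum_jA_{jj}t_j^2+\sum_{j\neq k}A_{jk}t_j^2\frac{s_k}{s_j}
=\sum_j\frac{t_j^2}{s_j}\sum_kA_{jk}s_k=0.\qedhere
\end{align*}
\end{proof}

For the estimate in the opposite direction we have to give up one dimension.

\begin{lemma}\label{lem:second}
If $v\in L_2(\T)$ and $\widehat v(0)+\widehat v(1)=0$, then $-\langle Cv,v\rangle\leq\int_\T|v|^2\omega\,dm$.
\end{lemma}

\begin{proof}
We have $\widehat{v_0}(1)=-\widehat{v_0}(0)=\beta+r\neq0$. Hence we can write $v=\lambda v_0+h$ with $\lambda\in\C$ and $\widehat h(0)=\widehat h(1)=0$. As $M+C$ is self-adjoint and vanishes at $v_0$,
\[
\langle(M+C)v,v\rangle=\langle(M+C)h,h\rangle=\int_\T|h|^2\omega\,dm+\sum_{n\neq0,1}c_n|\widehat h(n)|^2\geq0.\qedhere
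\]
\end{proof}

\subsection{The extremal polynomial}
We now remove the restriction in Lemma \ref{lem:second} by a rotation. Using a symmetry to eliminate unfavorable directions of a quadratic form is reminiscent of Hersch's center of mass argument (see \cite{FL} for its use in sharp inequalities). Here the intermediate value theorem is enough.

\begin{theorem}\label{thm:weighted}
For every $f\in L_2(\T)$, there exists $\zeta\in\T$ such that
\begin{equation}\label{eq:weighted}
|B(f,f)|\leq\int_\T|f(\zeta w)|^2\,\omega(w)\,dm(w).
\end{equation}
\end{theorem}

\begin{proof}
Multiplying $f$ by a unimodular scalar changes neither side of \eqref{eq:weighted}, so we may assume that $B(f,f)\geq0$. For $\theta\in\R$, let
\[
f_\theta(w)=e^{-i\theta/2}f(e^{i\theta}w).
\]
Then $\widehat{f_\theta}(n)=e^{i(n-1/2)\theta}\widehat f(n)$, and so $B(f_\theta,f_\theta)=B(f,f)$. The function
\[
\theta\longmapsto\im\big(\widehat{f_\theta}(0)+\widehat{f_\theta}(1)\big)
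\]
is continuous and takes opposite values at $0$ and $2\pi$, because $f_{2\pi}=-f_0$. Choose $\theta$ at which it vanishes and put
\[
g=f_\theta,\qquad u=\frac{g+Jg}2,\qquad v=\frac{g-Jg}2.
\]
Then $\widehat v(0)+\widehat v(1)=i\im(\widehat g(0)+\widehat g(1))=0$. Since $|Jg|=|g|$, the parallelogram law gives $|u|^2+|v|^2=|g|^2$ almost everywhere. By \eqref{eq:BCJ},
\[
B(g,g)=\langle C(u+v),u-v\rangle=\langle Cu,u\rangle-\langle Cv,v\rangle+2i\im\langle Cv,u\rangle.
\]
Taking real parts and applying Lemmas \ref{lem:first} and \ref{lem:second}, we conclude that
\[
B(f,f)=\langle Cu,u\rangle-\langle Cv,v\rangle\leq\int_\T(|u|^2+|v|^2)\,\omega\,dm=\int_\T|g|^2\omega\,dm.
\]
This is \eqref{eq:weighted} with $\zeta=e^{i\theta}$.
\end{proof}

In what follows, $\mathbf 1$ and $\chi$ denote the unit vectors of $L_p(\T)$ given by $\mathbf 1(w)=1$ and $\chi(w)=w$.

\begin{corollary}\label{cor:extremal}
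The polynomial $P_p(f):=(2\beta)^{-\alpha}B(f,f)$ has norm one on $L_p(\T)$, and
\[
\check P_p(\mathbf 1,g)=-\kappa_p\,\widehat g(1)\qquad(g\in L_p(\T)).
\]
In particular, $|\check P_p(\mathbf 1,\chi)|=\kappa_p$.
\end{corollary}

\begin{proof}
The conjugate exponent of $p/2$ is $1/\alpha$, and
\[
\|\omega\|_{1/\alpha}=\Big(\int_\T|1-rw|^2\,dm\Big)^\alpha=(2\beta)^\alpha.
\]
Thus Theorem \ref{thm:weighted} and H\"older's inequality give $|P_p(f)|\leq\|f\|_p^2$. On the other hand,
\[
B(\varphi,\varphi)=\langle C\varphi,J\varphi\rangle=\langle MJ\varphi,J\varphi\rangle=\int_\T|\varphi|^p\,dm=2\beta,
\]
so $P_p(\varphi)=(2\beta)^{1-\alpha}=\|\varphi\|_p^2$. Finally, $B(\mathbf 1,g)=c_0\widehat g(1)$, and $(2\beta)^{-\alpha}c_0=-\kappa_p$ by \eqref{eq:relations}.
\end{proof}

\section{The second polarization constant of $L_p$}\label{sec:constant}

We now show that no polynomial on an $L_p$-space does better than $P_p$. After that, we transfer $P_p$ to sequence spaces and derive the applications.

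\subsection{The upper estimate}
We begin with a scalar lemma. The two families of functions in its proof are the ones which solve the two-coefficient problem in $H^p$ (see \cite{BK}), although their extremality will not be used.

\begin{lemma}\label{lem:scalar}
For all $a,b\in\C$, there is a function $g_{a,b}$, continuous on $\overline\D$ and holomorphic on $\D$, with the following properties.
\begin{enumerate}[\rm (a)]
\item $g_{a,b}(0)=-ra$ and $g_{a,b}'(0)=\beta b$.
\item $\int_\T|g_{a,b}|^p\,dm\leq\beta(|a|^p+|b|^p)$, with equality if and only if $|a|=|b|$.
\item If $|a|=|b|\neq0$, then $g_{a,b}(z)=a\,\varphi(zb/a)$.
\item The map $(a,b,z)\mapsto g_{a,b}(z)$ is Borel, and $|g_{a,b}(z)|\leq2(|a|+|b|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $g_{0,0}=0$, and suppose first that $a,b\geq0$ are not both zero. Consider
\[
H(\tau)=\beta r^{-p}\tau^{p/2}+\beta^{1-p}(1-\alpha\tau)^p-1-\tau\qquad(0\leq\tau\leq1).
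\]
This function is strictly convex because $p>2$. By \eqref{eq:relations},
\[
H(r^2)=2\beta-1-r^2=0\qquad\text{and}\qquad H'(r^2)=\frac p2(1+\alpha)-p\alpha-1=0.
\]
Hence $H(\tau)>0$ for every $\tau\neq r^2$. We distinguish two cases.

\emph{Case 1: $(1-\alpha)ra<\beta b$.} The map $t\mapsto t/(1-\alpha t^2)$ is an increasing bijection from $[0,1)$ onto $[0,1/(1-\alpha))$. So there are unique $t\in[0,1)$ and $\lambda>0$ with $\lambda t=ra$ and $\lambda(1-\alpha t^2)=\beta b$. Define
\[
g_{a,b}(z)=\lambda(z-t)(1-tz)^{-\alpha}.
\]
Then (a) holds, and $|g_{a,b}|^p=\lambda^p|1-tw|^2$ on $\T$. Therefore
\[
\beta(a^p+b^p)-\int_\T|g_{a,b}|^p\,dm=\lambda^pH(t^2)\geq0.
\]
Equality holds exactly when $t=r$, that is, when $a=b$. In that event $g_{a,a}=a\varphi$.

\emph{Case 2: $(1-\alpha)ra\geq\beta b$.} Here $a>b$, since $(1-\alpha)r<\beta$. Take $\lambda=ra$ and $t\in[0,1]$ with $\lambda(1-\alpha)t=\beta b$, and define
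\[
g_{a,b}(z)=-\lambda(1-tz)^{1-\alpha}.
\]
Again (a) holds and $|g_{a,b}|^p=\lambda^p|1-tw|^2$ on $\T$. Now
\[
\beta(a^p+b^p)-\int_\T|g_{a,b}|^p\,dm=\lambda^pK(t^2),
\]
where $K(\tau)=\beta r^{-p}+\beta^{1-p}(1-\alpha)^p\tau^{p/2}-1-\tau$. For $0\leq\tau\leq1$,
\[
K'(\tau)\leq\frac p2\beta^{1-p}(1-\alpha)^p-1=\Big(\frac{1-\alpha}\beta\Big)^{p-1}-1<0.
\]
Thus $K(t^2)\geq K(1)=H(1)>0$, and (b) holds with strict inequality.

In both cases $\lambda$ and $t$ depend continuously on $(a,b)$. Moreover, $|g_{a,b}|\leq2\lambda$ on $\overline\D$ and $\lambda^p\leq\int_\T|g_{a,b}|^p\,dm\leq a^p+b^p$. This gives (d).

For arbitrary $a,b\in\C$, write $\sigma(a)=a/|a|$, with $\sigma(0)=1$, and put
\[
g_{a,b}(z)=\sigma(a)\,g_{|a|,|b|}\big(z\,\sigma(b)/\sigma(a)\big).
\]
All four properties are preserved.
\end{proof}

Applying the lemma pointwise produces the analytic disc that we need.

\begin{proposition}\label{prop:upper}
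For every measure $\mu$, we have $\cc(2,L_p(\mu))\leq\kappa_p$.
\end{proposition}

\begin{proof}
Let $P\in\Pol(^2L_p(\mu))$ with $\|P\|\leq1$, and let $x,y\in S_{L_p(\mu)}$. Define
\begin{equation}\label{eq:G}
G(z)(s)=g_{x(s),y(s)}(z)\qquad(z\in\overline\D).
\end{equation}
By Lemma \ref{lem:scalar}(d) and dominated convergence, $G$ is continuous from $\overline\D$ into $L_p(\mu)$. By Cauchy's estimates, the pointwise Taylor coefficients of $G$ are dominated by $2(|x|+|y|)$. Hence $G$ is holomorphic on $\D$, with $G(0)=-rx$ and $G'(0)=\beta y$. The derivative of $P\circ G$ at the origin is then
\begin{equation}\label{eq:cauchy}
-2r\beta\,\check P(x,y)=\int_\T\overline w\,P(G(w))\,dm(w).
\end{equation}
We now use Jensen's inequality, Fubini's theorem on the $\sigma$-finite set $\{|x|+|y|>0\}$, and Lemma \ref{lem:scalar}(b). They give
\begin{equation}\label{eq:chain}
2r\beta\,|\check P(x,y)|\leq\int_\T\|G(w)\|_p^2\,dm\leq\Big(\int_\T\|G(w)\|_p^p\,dm\Big)^{2/p}\leq(2\beta)^{1-\alpha}.
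\end{equation}
Since $(2\beta)^{1-\alpha}=2r\beta\kappa_p$, the proof is complete.
\end{proof}

\subsection{The exact value}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $2<p<\infty$. For every infinite-dimensional complex space $L_p(\mu)$,
\[
\cc(2,L_p(\mu))=\kappa_p=\frac{(3-4/p)^{3/2-2/p}}{(4-4/p)^{1-2/p}}.
\]
Moreover, for every $n\in\N$,
\begin{equation}\label{eq:finite}
\kappa_p\,\frac n\pi\sin\frac\pi n\leq\cc(2,\ell_p^n)\leq\kappa_p.
\end{equation}
\end{theorem}

\begin{proof}
The upper estimates are contained in Proposition \ref{prop:upper}. Divide $\T$ into $n$ arcs of equal length, and let $E_n\subseteq L_p(\T)$ be the space of functions which are constant on each arc. This space is isometric to $\ell_p^n$. Let $\chi_n\in S_{E_n}$ be the function whose value on each arc is the midpoint of that arc. Then
\[
\widehat{\chi_n}(1)=\frac n{2\pi}\int_{-\pi/n}^{\pi/n}e^{-it}\,dt=\frac n\pi\sin\frac\pi n.
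\]
By Corollary \ref{cor:extremal}, the restriction of $P_p$ to $E_n$ has norm at most one and $|\check P_p(\mathbf 1,\chi_n)|=\kappa_p\widehat{\chi_n}(1)$. This proves \eqref{eq:finite}.

If $L_p(\mu)$ is infinite-dimensional, then it contains a $1$-complemented isometric copy of $\ell_p^n$ for every $n$, spanned by disjointly supported functions. We apply Fact \ref{fact:basic}(a) and let $n\to\infty$.
\end{proof}

\subsection{Consequences}
Since $DP(x)=2\check P(x,\cdot)$, the theorem is a sharp Bernstein inequality. It also gives a sharp Schwarz lemma for the second derivative.

\begin{corollary}\label{cor:bernstein}
Let $2<p<\infty$ and let $X=L_p(\mu)$ be infinite-dimensional.
\begin{enumerate}[\rm (a)]
\item If $P\in\Pol(^2X)$ and $x\in B_X$, then $\|DP(x)\|\leq2\kappa_p\|P\|$.
\item If $F$ is holomorphic from the open unit ball of $X$ into $\D$, then the bilinear form $D^2F(0)$ satisfies $\|D^2F(0)\|\leq2\kappa_p(1-|F(0)|^2)$.
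\end{enumerate}
The constant $2\kappa_p$ is optimal in {\rm (a)}, and it is optimal in {\rm (b)} for each value of $F(0)$.
\end{corollary}

\begin{proof}
Item (a) restates Theorem \ref{thm:main}. For (b), recall F.~Wiener's inequality: if $\sum_na_nz^n$ maps $\D$ into $\D$, then $|a_n|\leq1-|a_0|^2$ for every $n\geq1$. Applied to $z\mapsto F(zx)$ with $x\in S_X$, it shows that the polynomial $x\mapsto\frac12D^2F(0)(x,x)$ has norm at most $1-|F(0)|^2$. Theorem \ref{thm:main} gives the estimate. For optimality, take $a\in\D$ and $\|P\|=1$. The function $F=(a+P)/(1+\overline aP)$ satisfies $F(0)=a$ and $D^2F(0)=2(1-|a|^2)\check P$.
\end{proof}

It is shown in \cite[Section 3]{DGR} that an infinite-dimensional space with $\cc(2,X)=1$ has type $2-\varepsilon$ and cotype $2+\varepsilon$ for every $\varepsilon>0$. Following the argument given there, we get an optimal quantitative bound in terms of the type of the dual.

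\begin{corollary}
Let $X$ be an infinite-dimensional complex Banach space and let $q$ be the supremum of the types of $X^*$. If $1<q<2$ and $1/p+1/q=1$, then $\cc(2,X)\geq\kappa_p$. Equality holds for $X=\ell_p$.
\end{corollary}

\begin{proof}
By the Maurey--Pisier theorem \cite{MP}, for all $n\in\N$ and $\varepsilon>0$ there is a subspace $E$ of $X^*$ with $d(E,\ell_q^n)\leq1+\varepsilon$. Being finite-dimensional, $E$ is the dual of a quotient $Y$ of $X$, and $d(Y,\ell_p^n)\leq1+\varepsilon$. Fact \ref{fact:basic} gives $\cc(2,X)\geq(1+\varepsilon)^{-2}\cc(2,\ell_p^n)$, and we conclude by \eqref{eq:finite}.
\end{proof}

\section{Extremal pairs and negative results}\label{sec:extremal}

Theorem \ref{thm:main} does not distinguish between $L_p(\T)$ and $\ell_p$. In this section we show that the two spaces behave differently with respect to attainment of the constant.

\subsection{A characterization}
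The next theorem says that the pair $(\mathbf 1,\chi)$ is essentially the only extremal one.

\begin{theorem}\label{thm:rigidity}
Let $2<p<\infty$ and $x,y\in S_{L_p(\mu)}$. The following assertions are equivalent.
\begin{enumerate}[\rm (a)]
\item There is $P\in B_{\Pol(^2L_p(\mu))}$ such that $|\check P(x,y)|=\kappa_p$.
\item $|x|=|y|$ almost everywhere, and the function $\xi=y/x$ has distribution $m$ with respect to the probability measure $d\nu=|x|^p\,d\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). After multiplying $P$ by a unimodular scalar, $\check P(x,y)=-\kappa_p$. Let $G$ be given by \eqref{eq:G}. All the inequalities in \eqref{eq:chain} are now equalities. Equality in the last one, together with Lemma \ref{lem:scalar}(b) and (c), gives $|x|=|y|$ almost everywhere and
\[
G(w)=x\,\varphi(w\xi)=\sum_{n\geq0}\varphi_nw^n\,x\xi^n,
\]
where we set $\xi=1$ on $\{x=0\}$. Equality in Jensen's inequality and the continuity of $G$ give $\|G(w)\|_p^p=2\beta$ for every $w\in\T$. Finally, \eqref{eq:cauchy} and the first equality give
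\[
\overline w\,P(G(w))=\|G(w)\|_p^2\qquad(w\in\T).
\]

Fix $w\in\T$. The function $f\mapsto\|f\|_p^2-\re(\overline wP(f))$ is non-negative and vanishes at $G(w)$. Differentiating at this point in the directions $h$ and $ih$, we obtain
\[
\overline w\,\check P(G(w),h)=(2\beta)^{-\alpha}\int h\,|G(w)|^{p-2}\,\overline{G(w)}\,d\mu\qquad(h\in L_p(\mu)).
\]
Take $h=x\xi^k$ with $k\geq0$. By \eqref{eq:phi}, the last identity becomes
\[
\sum_{n\geq0}\varphi_nw^n\,\check P(x\xi^n,x\xi^k)=(2\beta)^{-\alpha}\sum_{n\geq0}b_nw^n\int\xi^{n+k-1}\,d\nu.
\]
Both series converge absolutely and $w\in\T$ is arbitrary, so we may compare coefficients. Since $\varphi_n\neq0$, Lemma \ref{lem:coefficients}(b) yields
\[
\check P(x\xi^n,x\xi^k)=(2\beta)^{-\alpha}c_n\int\xi^{n+k-1}\,d\nu\qquad(n,k\geq0).
\]
The left-hand side is symmetric in $n$ and $k$. Taking $k=0$ and $n\geq2$, we get
\[
(c_n-c_0)\int\xi^{n-1}\,d\nu=0.
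\]
As $c_n>0>c_0$, it follows that $\int\xi^j\,d\nu=0$ for every $j\geq1$. By conjugation, the same is true for $j\leq-1$. This proves (b).

Conversely, assume (b) and let $1/p+1/q=1$. The map $g\mapsto|x|^{p-2}\,\overline x\,g(\xi)$ is an isometric embedding of $L_q(\T)$ into $L_q(\mu)$. Its adjoint $R:L_p(\mu)\to L_p(\T)$, with respect to the bilinear pairings, has norm one. For $f\in L_p(\T)$ and $g\in L_q(\T)$,
\[
\int_\T R\big(xf(\xi)\big)\,g\,dm=\int f(\xi)g(\xi)\,d\nu=\int_\T fg\,dm.
\]
Hence $Rx=\mathbf 1$ and $Ry=\chi$. By Corollary \ref{cor:extremal}, the polynomial $P=P_p\circ R$ satisfies (a).
\end{proof}

\subsection{Negative results for sequence spaces}
Condition (b) above cannot hold when $\nu$ has an atom. This has the following consequence.

\begin{corollary}\label{cor:strict}
Let $2<p<\infty$. Then $\|\check P\|<\kappa_p\|P\|$ for every non-zero $P\in\Pol(^2\ell_p)$, and $\cc(2,\ell_p^n)<\kappa_p$ for every $n\in\N$.
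\end{corollary}

\begin{proof}
Let $1/p+1/q=1$. Since $q<p$, Pitt's theorem says that every operator from $\ell_p$ into $\ell_q$ is compact. As $\ell_p$ is reflexive, every continuous bilinear form on $\ell_p$ therefore attains its norm. If $\|P\|=1$ and $\|\check P\|=\kappa_p$, we would obtain a pair satisfying Theorem \ref{thm:rigidity}(a), which is impossible for the counting measure. The second assertion follows in the same way, because the supremum defining $\cc(2,\ell_p^n)$ is attained by compactness.
\end{proof}

In fact, a pair which is close to being extremal cannot have any large coordinate.

\begin{corollary}
Let $2<p<\infty$. For every $\varepsilon>0$, there is $\eta>0$ with the following property. If $P\in B_{\Pol(^2\ell_p)}$ and $x,y\in S_{\ell_p}$ satisfy $|\check P(x,y)|>\kappa_p-\eta$, then
\[
\big\||x|-|y|\big\|_p<\varepsilon\qquad\text{and}\qquad\max\{\|x\|_\infty,\|y\|_\infty\}<\varepsilon.
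\]
\end{corollary}

\begin{proof}
Otherwise, there are $\varepsilon>0$ and triples $(P_j,x_j,y_j)$ for which the conclusion fails and $|\check P_j(x_j,y_j)|\to\kappa_p$. Pass to a subsequence and exchange $x_j$ and $y_j$ if necessary. Then either $\||x_j|-|y_j|\|_p\geq\varepsilon$ for all $j$, or there are indices $k_j$ with $|x_j(k_j)|\geq\varepsilon$ for all $j$.

Let $\mathcal U$ be a free ultrafilter on $\N$. The ultrapower $(\ell_p)_{\mathcal U}$ is lattice isometric to a space $L_p(\mu)$ (see \cite{He}). The formula $P((f_j)_{\mathcal U})=\lim_{\mathcal U}P_j(f_j)$ defines on it a polynomial of norm at most one. The unit vectors $x=(x_j)_{\mathcal U}$ and $y=(y_j)_{\mathcal U}$ satisfy $|\check P(x,y)|=\kappa_p$. By Theorem \ref{thm:rigidity}, $|x|=|y|$, which excludes the first alternative.

In the second alternative, let $e=(e_{k_j})_{\mathcal U}$, where $(e_k)$ is the unit vector basis of $\ell_p$. Every $h$ with $0\leq h\leq e$ is a multiple of $e$, so the support of $e$ is an atom of $\mu$. Since $|x|\geq\varepsilon e$, it is also an atom of $|x|^p\,d\mu$. This contradicts Theorem \ref{thm:rigidity}(b).
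\end{proof}

\section{Further remarks}\label{sec:remarks}

We finish by discussing what happens outside the hypotheses of Theorem \ref{thm:main}.

\subsection*{Subspaces of $L_p$}
By Fact \ref{fact:basic}(a), the estimate $\cc(2,X)\leq\kappa_p$ holds for every quotient $X$ of an $L_p$-space. Unlike the estimate coming from Clarkson's inequalities, it does not pass to subspaces.

\begin{example}
Let $X$ be the linear span of $\mathbf 1$ and $\chi$ in $L_4(\T)$. We have
\[
\|a\mathbf 1+b\chi\|_4^4=|a|^4+4|ab|^2+|b|^4\geq6|ab|^2.
\]
Hence $P(a\mathbf 1+b\chi)=\sqrt6\,ab$ has norm one, while $\check P(\mathbf 1,\chi)=\sqrt6/2>2/\sqrt3=\kappa_4$. In particular, every $2$-homogeneous extension of $P$ to $L_4(\T)$ has norm at least $3\sqrt2/4$.
\end{example}

\subsection*{The endpoints}
As $p\to2^+$, we have $\kappa_p\to1$, in agreement with Banach's theorem for Hilbert spaces. As $p\to\infty$, $\kappa_p$ tends to Harris's upper bound $3\sqrt3/4$ for $\ell_\infty$. Since $d(\ell_p^n,\ell_\infty^n)\leq n^{1/p}$, Fact \ref{fact:basic} and \eqref{eq:finite} show that formula \eqref{eq:kappa} persists in this limit.

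\subsection*{Higher degrees and Schatten classes}
Theorem \ref{thm:weighted} relies on writing the real part of a quadratic form as a difference of two Hermitian forms, so our method does not determine $\cc(k,L_p)$ for $k\geq3$. For the Schatten class $S_p$ with $2<p<\infty$, projecting onto the diagonal gives $\cc(2,S_p)\geq\kappa_p$. The disc \eqref{eq:G} is defined pointwise, and we do not know whether equality holds in this case.

\begin{thebibliography}{99}

\bibitem{BK} C.~B\'en\'eteau and B.~Korenblum, \emph{Some coefficient estimates for $H^p$ functions}, in: Complex Analysis and Dynamical Systems, Contemp. Math. \textbf{364}, Amer. Math. Soc., 2004, 5--14.

\bibitem{CS1} M.~Chatzakou and Y.~Sarantopoulos, \emph{Bernstein and Markov-type inequalities for polynomials on $L_p(\mu)$ spaces}, Dolomites Res. Notes Approx. \textbf{12} (2019), 16--28.

\bibitem{CS2} M.~Chatzakou and Y.~Sarantopoulos, \emph{Estimates for polynomial norms on Banach spaces}, arXiv:2107.05993.

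\bibitem{DGR} V.~Dimant, D.~Galicer and J.~T.~Rodr\'iguez, \emph{The polarization constant of finite dimensional complex spaces is one}, Math. Proc. Cambridge Philos. Soc. \textbf{172} (2022), 105--123; arXiv:1908.08107.

\bibitem{FL} R.~L.~Frank and E.~H.~Lieb, \emph{Sharp constants in several inequalities on the Heisenberg group}, Ann. of Math. (2) \textbf{176} (2012), 349--381.

\bibitem{GR} R.~Gupta and S.~K.~Ray, \emph{On a question of N.~Th.~Varopoulos and the constant $C_2(n)$}, Ann. Inst. Fourier (Grenoble) \textbf{68} (2018), 2613--2634; arXiv:1611.06726.

\bibitem{H1} L.~A.~Harris, \emph{Bounds on the derivatives of holomorphic functions of vectors}, in: Analyse fonctionnelle et applications (Rio de Janeiro, 1972), Hermann, Paris, 1975, 145--163.

\bibitem{H2} L.~A.~Harris, \emph{Commentary on Problem 73}, in: The Scottish Book (R.~D.~Mauldin, ed.), Birkh\"auser, Boston, 1981.

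\bibitem{He} S.~Heinrich, \emph{Ultraproducts in Banach space theory}, J. Reine Angew. Math. \textbf{313} (1980), 72--104.

\bibitem{MP} B.~Maurey and G.~Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

\bibitem{PS} M.~K.~Papadiamantis and Y.~Sarantopoulos, \emph{Polynomial estimates on real and complex $L_p(\mu)$ spaces}, Studia Math. \textbf{235} (2016), 31--45.

\bibitem{S} Y.~Sarantopoulos, \emph{Estimates for polynomial norms on $L^p(\mu)$ spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 263--271.

\bibitem{V} N.~Th.~Varopoulos, \emph{On an inequality of von Neumann and an application of the metric theory of tensor products to operators theory}, with an addendum by S.~Kaijser and N.~Th.~Varopoulos, J. Funct. Anal. \textbf{16} (1974), 83--100.

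\end{thebibliography}

\end{document}
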